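\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\ii}{{\rm i}}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\renewcommand{\Re}{\operatorname{Re}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Riemann examples with prescribed numbers of necks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We construct properly embedded minimal surfaces in euclidean space with
infinitely many planar ends and a prescribed number $n_k$ of necks between
consecutive ends. We obtain every bounded sequence $(n_k)$ in which no three
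consecutive terms exceed $1$, almost every finite pattern of each given length,
and every sequence in a range of growth from slightly superlinear to
exponential. The last surfaces have two limit ends and unbounded curvature.
No non-degeneracy hypothesis is needed.
\end{abstract}
\maketitle

\section{Introduction}

This paper studies how many necks can join the consecutive ends of a properly
embedded minimal surface with infinitely many planar ends. In Riemann's examples
there is one neck at each level. By a theorem of Meeks, P\'erez and Ros
\cite{MPR}, there is no other such surface of genus zero. Handles were added
periodically by Traizet \cite{T1}, in finite number by Hauswirth and Pacard
\cite{HP}, and in infinite non-periodic patterns by Morabito and Traizet
\cite{MT}. We use the terminology of the last paper.

\begin{definition}
Let $M$ be a properly embedded minimal surface with horizontal planar ends. It
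has type $(n_k)_{k\in\Z}$ if there are horizontal planes, ordered by $k\in\Z$,
such that the $k$-th plane cuts $M$ along $n_k$ smooth Jordan curves, and the
part of $M$ between two consecutive planes is a planar domain with one planar
end. A sequence is realizable if it is the type of such a surface.
\end{definition}

By \cite[Theorem 1.4]{MT}, a sequence is realizable if it is bounded and no two
consecutive terms exceed $1$. Other types are obtained there from configurations
of points, which have to be found and proved non-degenerate one at a time. The
case of unbounded sequences is raised in \cite[Remark 2.5]{MT}. Since then, Chen
and Traizet \cite{CT} have stacked tori instead of planes, and Gui, Liu, Wang and
Yang \cite{GLWY} have found further balanced configurations, notably periodic
ones with a constant triangular number of necks. To our knowledge the result of
\cite{MT} has remained the best general one. We go beyond each of its two
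hypotheses.

\begin{theorem}\label{th1}
A bounded sequence of positive integers in which no three consecutive terms
exceed $1$ is realizable.
\end{theorem}

Call \emph{word} a finite, possibly empty, list of integers $\geq 2$. A sequence
is \emph{built from} a set of words if it has infinitely many terms equal to $1$
in both directions, and the list between any two successive such terms belongs to
that set. Theorem \ref{th1} is a special case of the next statement, which in
turn follows from the main result in section \ref{s:main}.

\begin{theorem}\label{th2}
There is a set of words $\mathcal W$ such that every sequence built from finitely
many words of $\mathcal W$ is realizable, and which contains
\begin{itemize}
\item all words of length at most $2$,
\item all constant words $(n,\dots,n)$,
\item for each $h\geq1$, all but $O(N^{h-1/(18h^2)})$ of the words of length $h$
with entries at most $N$.
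\end{itemize}
\end{theorem}

If only finitely many terms differ from $1$, the surface has finite genus
$\sum(n_k-1)$. At the other extreme, we realize sequences which tend to infinity.

\begin{theorem}\label{th3}
Suppose that $\sum_{k\in\Z}1/n_k<\infty$ and that, for some constant $K$,
$$3(|k|+1)<n_k\leq K^{|k|+1}\qquad\text{for all }k\in\Z.$$
Then $(n_k)_{k\in\Z}$ is realizable, by surfaces of unbounded Gauss curvature.
\end{theorem}

This applies for instance to $n_k=k^2+7$ and to $n_k=2^{|k|+2}$. The first
properly embedded minimal surface of unbounded curvature is due to Traizet
\cite{T2}. It has catenoidal ends and one limit end. Ours have planar ends and
two limit ends.

The natural question is whether every sequence of positive integers is
realizable. We do not settle it, even in finite genus. Remark \ref{r:open} says
what is left.

\medskip

As in \cite{T1,MT}, the surfaces are horizontal planes joined by small catenoids,
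whose positions are governed by the forces of those papers. Three things change.
First, we replace the opening of nodes by a linear problem for the spinor form of
the Weierstrass data (see Kusner and Schmitt \cite{KS}), which gives estimates
independent of the number of necks. Second, the Brouwer degree replaces the
implicit function theorem. Third, the sizes of the necks remain unknowns until
the end. Their small variations keep necks from colliding, so that we never need
to exhibit a balanced configuration.

The surfaces of theorem \ref{th3} may be pictured as a Riemann example crossed by
a catenoid, with a ring of necks along each intersection curve. The idea of using
ever larger rings comes from \cite{T2}. There each new ring can be sent as far
away as one likes. Here the planarity of the ends fixes the radii, and all rings
must be found at once.

\section{Configurations and forces, main result}\label{s:main}

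For each $k$ let $E_k$ be a set with $n_k$ elements, the \emph{necks of level
$k$}. Two distinct necks are \emph{adjacent}, written $e\sim f$, if their levels
differ by at most one. We then put $J_{ef}=2$ if the levels are equal and
$J_{ef}=-1$ otherwise. A \emph{configuration} gives each neck a position
$p_e\in\C$ and a size $\gamma_e>0$, with $p_e\neq p_f$ for $e\sim f$ and
$\sum_{e\in E_k}\gamma_e=1$. Define
\begin{gather*}
F_e=\sum_{f\sim e}\frac{J_{ef}\gamma_e\gamma_f}{p_e-p_f},\qquad
G_k=\sum_{e\in E_k}\sum_{f\in E_{k-1}}\frac{\gamma_e\gamma_f}{p_e-p_f},\\
H_e=-2\gamma_e\log\gamma_e-\sum_{f\sim e}J_{ef}\gamma_f\log|p_e-p_f|.
\end{gather*}
Let $c$ denote the equal sizes, $c_e=1/n_k$ for $e\in E_k$. For $\gamma=c$, the
forces $F_e$ and the quantities $G_k$ are those of \cite{MT}.

Given a word $(n_1,\dots,n_h)$, put $n_0=n_{h+1}=1$ and keep only the levels
$0,\dots,h+1$. Let $o$ and $o'$ be the necks of levels $0$ and $h+1$. The other
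necks are called \emph{inner}. The word is \emph{balanced} if there are positions
$q$, with $q_o=0$ and $q_{o'}=1$, such that $F_e(q,c)=0$ for all inner necks.

For a set $S$ of necks and $k\in\Z$, let $x_k=\sum_{e\in S\cap E_k}\gamma_e$. Put
\begin{equation}\label{e:Lambda}
\Lambda_S(\gamma)=\sum_{\{e,f\}\subset S,\ e\sim f}J_{ef}\gamma_e\gamma_f
=\frac12\sum_{k\in\Z}(x_k-x_{k+1})^2-\sum_{e\in S}\gamma_e^2 .
\end{equation}
Let $\sigma^S$ be the gradient of $\Lambda_S$ at $c$. It vanishes outside $S$,
and on $S\cap E_k$ it equals
$$\sigma_k=2x_k-x_{k-1}-x_{k+1}-2/n_k .$$

\begin{definition}
A set $S$ of at least two necks is resonant if it is connected for adjacency,
does not contain both $o$ and $o'$, and satisfies $\Lambda_S(c)=0$. A word is
exceptional if there are a non-empty family of resonant sets, any two of them
nested or disjoint, and numbers $s_S>0$, such that the vector $\sum s_S\sigma^S$
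is constant on each level.
\end{definition}

Whether a word is exceptional is a finite question of linear algebra over
$\mathbb Q$. Here is our main result.

\begin{theorem}\label{th4}
Let $(n_k)_{k\in\Z}$ be built from finitely many words, each of which is balanced
or non-exceptional. Then for every small $t>0$ there is a properly embedded
minimal surface $M_t$ of type $(n_k)_{k\in\Z}$. The ratio of the horizontal to
the vertical part of its flux across a horizontal plane is $2t$.
\end{theorem}

\begin{remark}\label{r:open}
Let us compare with \cite[Theorem 2.4]{MT}.
\begin{itemize}
\item That theorem starts from a balanced configuration which is non-degenerate
and whose consecutive levels have distinct centers of mass. For the
concatenations considered here, both conditions disappear. For non-exceptional
words no configuration is required at all. Configurations which are not
concatenations are treated in remark \ref{r:nondeg}.
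\item The degree gives no uniqueness. We do not claim that $M_t$ is continuous in
$t$, or that it inherits quasi-periodicity from the sequence.
\item A word with $n_k=n_{k+1}$ is exceptional: a set made of two necks from each
of these levels is resonant and has $\sigma^S=0$. We do not decide whether all
exceptional words, for instance $(2,2,3)$, occur. Nor do we treat unbounded
sequences outside the range of theorem \ref{th3}.
\end{itemize}
\end{remark}

\section{Examples of balanced and non-exceptional words}

Theorem \ref{th2} follows from theorem \ref{th4} and the three propositions of
this section, with $\mathcal W$ the set of balanced or non-exceptional words.

\subsection{Constant words}
Roots of hypergeometric polynomials are a standard source of balanced
configurations \cite{T1,CW}. The words $(n)$ and $(2,2)$ appear in \cite{T1,MT}.

\begin{proposition}
Every constant word $(n,\dots,n)$ is balanced.
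\end{proposition}
\begin{proof}
Let $h$ be its length and write $k'=h+1-k$. Put $P_0=z^n$ and $P_{h+1}=(z-1)^n$.
For $1\leq k\leq h$ let $P_k$ be the monic multiple of
$\int_0^1(z-s)^ns^{k-1}(1-s)^{k'-1}ds$. It does not vanish at $0$ or $1$. The
coefficient of $z^{n-j}$ in $P_k$ is $(-1)^j\binom nj(k)_j/(h+1)_j$, with rising
factorials, and $P_{k'}(z)=(-1)^nP_k(1-z)$. Hence
$$kP_{k+1}=(k+n)P_k-zP_k',\qquad k'P_{k-1}=(k'+n)P_k-(z-1)P_k' .$$
Inserting the first relation in the second one at index $k+1$ gives
$$z(z-1)P_k''-\big((k+n-1)(z-1)+(k'+n-1)z\big)P_k'+n(n+h)P_k=0 .$$
So for $1\leq k\leq h$ a root $z$ of $P_k$ is simple and is not a root of
$P_{k\pm1}$. At such a root the same relations give
$$\frac{P_{k+1}'}{P_{k+1}}+\frac{P_{k-1}'}{P_{k-1}}
=2\frac{P_k''}{P_k'}-\frac{k+n-1}{z}-\frac{k'+n-1}{z-1}=\frac{P_k''}{P_k'} .$$
This says that the forces vanish when the necks of level $k$ are placed at the
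roots of $P_k$.
\end{proof}

\subsection{Words of length two}
\begin{proposition}
If $n\neq m$, the word $(n,m)$ is not exceptional.
\end{proposition}
\begin{proof}
By symmetry assume $n>m$. Let $S$ be resonant, with $i$ necks of level $1$ and
$j$ of level $2$, and put $x=i/n$, $y=j/m$.

Suppose $o\in S$. Then $x>0$, and $\Lambda_S(c)=0$ reads
$y(y-x)=x(1-x)+x/n+y/m$. So $x<y$ and $\sigma_1=2x-y-1-2/n<0$. Euler's identity
$-x+x\sigma_1+y\sigma_2=2\Lambda_S(c)=0$ then gives $\sigma_2>0$.

Suppose $o\notin S$. We claim that $x>y>0$ and $\sigma_2<0<\sigma_1$. If
$o'\in S$, this is the previous case reversed. Otherwise
$$i(i-1)m^2+j(j-1)n^2=ijnm,$$
so $i,j\geq1$ and $ij\geq4(i-1)(j-1)$. Thus $i=1$, or $j=1$, or $i=j=2$. Only
$j=1$ is compatible with $n>m$. It gives $x=y+1/n$, $\sigma_1=y$ and
$\sigma_2=-x$, which proves the claim.

Now assume that $\sum s_S\sigma^S$ takes the constant values $\lambda_1$ and
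$\lambda_2$ on the two levels. If no set of the family contains $o$, then
$\lambda_2<0<\lambda_1$, so the maximal sets partition both levels. Summing $x>y$
over them gives $1>1$.

Otherwise let $S_0$ be the smallest set containing $o$. It has $x<y$, and the
sets strictly inside it have $x>y$. So some neck of $S_0\cap E_2$ lies in none of
them, and $\lambda_2=\sum_{S\ni o}s_S\sigma_2^S$. A set not containing $o$ would
give a smaller value at its necks of level $2$. Hence all sets contain $o$. Then
$\lambda_1<0$, so the largest set has $x=1$. This contradicts $x<y$.
\end{proof}

\subsection{Generic words}
\begin{proposition}
Fix $h$ and let $\varepsilon=1/(18h^2)$. Only $O(N^{h-\varepsilon})$ words of
length $h$ with entries at most $N$ have a resonant set.
\end{proposition}
\begin{proof}
Discard the $O(N^{h-\varepsilon})$ words which have an entry at most $\sqrt N$,
or two entries with gcd larger than $N^\varepsilon$. Consider a remaining word
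with a resonant set. That set has two necks on the same level, since otherwise
$\Lambda_S<0$. Among all sets, connected or not, which have $\Lambda_S(c)=0$ and
two necks on the same level, choose a minimal one $S$. Write $m_l=|S\cap E_l|$
and fix $k$ with $m_k\geq2$. We have
$$\sum_l\frac{m_l(m_l-1)}{n_l^2}=\sum_l\frac{m_lm_{l+1}}{n_ln_{l+1}} .$$
Clearing denominators, $n_l$ divides $m_l(m_l-1)\prod_{j\neq l}n_j^2$. So
$m_l(m_l-1)$ is a multiple of a divisor of $n_l$ which is at least
$n_lN^{-2h\varepsilon}$. By the Chinese remainder theorem and the divisor bound,
there are $O(N^{1+3h\varepsilon})$ possible pairs $(m_l,n_l)$.

Fix these pairs for all $l\neq k$. Then $(m_k,n_k)$ lies on the conic
$$m^2-m-\alpha mn+\beta n^2=0,\qquad
\alpha=x_{k-1}+x_{k+1},\quad \beta=\Lambda_{S\setminus E_k}(c).$$
If $\beta=0$, minimality gives $m_l\leq1$ for $l\neq k$, and $\alpha n_k=m_k-1$
is an integer strictly between $0$ and $n_k$. Then one of the entries
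$n_{k\pm1}$ of the word divides $n_kn_{k\mp1}$, so is at most
$N^{2\varepsilon}$. This was excluded. Hence $\beta\neq0$ and the conic is
non-degenerate. By Jarn\'{\i}k's theorem \cite{J}, a strictly convex arc of
length $O(N)$ contains $O(N^{2/3})$ lattice points. The total count is
$O(N^{(h-1)(1+3h\varepsilon)+2/3})=O(N^{h-1/6})$.
\end{proof}

\section{Proof of the main theorem}

Sections \ref{s:param} to \ref{s:degree} apply to an arbitrary sequence
$(n_k)_{k\in\Z}$, and all constants in them are absolute.

\subsection{Notations and parameters}\label{s:param}
Put $\theta_e=\sum_{f\sim e}|p_e-p_f|^{-1}$, and let $\theta_*$ be a small
constant. A configuration is \emph{admissible} if
$$\theta_e\leq\theta_*\quad\text{and}\quad
\theta_f\log|p_e-p_f|\leq\theta_e^{-1/4}\qquad\text{whenever }e\sim f.$$
Besides an admissible configuration, we use auxiliary parameters
$\upsilon=(\alpha_e,\beta_e)_e$, each in the closed unit disk of $\C$. Spaces of
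sequences always carry the product topology.

Take one copy of $\C$ for each $k\in\Z$. A neck $e\in E_k$ gives a \emph{hole}
$e^-$ in the $k$-th copy and a hole $e^+$ in the next one. The hole $j$ is the
open disk $D_j$ with center $z_j$ and radius $|\rho_j|$, where
$$z_{e^-}=p_e,\quad z_{e^+}=p_e+\beta_e\theta_e^{-1/2},\qquad
\rho_{e^+}=\gamma_e(1+\alpha_e/2),\quad\rho_{e^-}=-\ov{\rho_{e^+}} .$$
For $j=e^\pm$ we write $j'=e^\mp$ and $\theta_j=\theta_e$. If $e\sim f$, then
\begin{equation}\label{e:shift}
|z_{e^\pm}-p_e|\leq|p_e-p_f|^{1/2}.
\end{equation}
So the holes are far apart. The \emph{sheet} $\Sigma_k$ is the $k$-th copy minus
its holes. Below, sums over holes run over a single sheet. The anticonformal map
$$\varphi_j(z)=z_{j'}+\ov{\rho_j}^{\,2}\big/\,\ov{(z-z_j)}$$
sends the exterior of $D_j$ to $D_{j'}$, and its inverse is $\varphi_{j'}$.
Identifying $\partial D_j$ with $\partial D_{j'}$ by $\varphi_j$ gives a
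conformal surface $\Sigma$. We call the identified circles \emph{waists}.

\subsection{The Weierstrass data}
On each sheet we look for $A=1+\sum A_j$ and $B=\sum B_j$, where $A_j$ and $B_j$
are holomorphic outside $D_j$ and vanish at infinity. Write $A^j=A-A_j$ and
$B^j=B-B_j$. We impose
\begin{equation}\label{e:linear}
A_j=-\frac{\rho_j}{z-z_j}\,\ov{B^{j'}\circ\varphi_j},\qquad
B_j=\frac{\rho_j}{z-z_j}\,\ov{A^{j'}\circ\varphi_j}.
\end{equation}
For the norm $\sup_{j,z}|z-z_j|\,|\rho_j|^{-1}\max(|A_j|,|B_j|)$, the right side
is a contraction with ratio $O(\theta_*)$. So there is a unique bounded solution,
and its norm is at most $2$. The iterates converge uniformly, and at a given hole
each one involves finitely many parameters. Hence $A_j$ and $B_j$ depend
continuously on the parameters.

For $|z-z_j|\leq1/(2\theta_j)$ we have $A^j=1+O(\theta_j)$ and
$B^j=O(\theta_j)$. By \eqref{e:linear}, $A$ and $B$ extend into the hole, and
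\begin{equation}\label{e:local}
A=1+O(\theta_j),\quad B=\frac{\rho_j}{z-z_j}+O(\theta_j)
\qquad\text{for }\frac{|\rho_j|}{100}\leq|z-z_j|\leq\frac1{2\theta_j}.
\end{equation}
By the maximum principle, $A=1+O(\theta_*)$ on the whole sheet.

Adding the equations \eqref{e:linear} for $j$ to those for $j'$, composed with
$\varphi_j$, we find
$$A=-\frac{\rho_j}{z-z_j}\,\ov{B\circ\varphi_j},\qquad
B=\frac{\rho_j}{z-z_j}\,\ov{A\circ\varphi_j}.$$
Therefore
\begin{equation}\label{e:pull}
\varphi_j^*(A^2dz)=-\ov{B^2dz},\quad\varphi_j^*(B^2dz)=-\ov{A^2dz},\quad
\varphi_j^*(AB\,dz)=\ov{AB\,dz}.
\end{equation}
So the forms
$$dX=A^2dz-\ov{B^2dz},\qquad du=\Re(AB\,dz)$$
are defined on $\Sigma$. Locally, $\psi=(X,2u)$ is a harmonic map to $\C\times\R$
with conformal metric $(|A|^2+|B|^2)^2|dz|^2$. It is thus a minimal immersion.

\subsection{The period problem}
\begin{proposition}\label{p:periods}
There are continuous functions $\Psi$, $\wt F_e$, $\wt G_k$, $\wt H_e$ of the
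admissible configuration and of $\upsilon$ with the following properties. The
components of $\Psi$ have modulus at most $1/2$, and
$$\wt F_e=F_e+O(\theta_e^{3/2}),\quad
\wt G_k=G_k+O\Big(\sum_{e\in E_{k-1}}\theta_e^{3/2}\Big),\quad
\wt H_e=H_e+O(\theta_e^{1/2}).$$
If $\upsilon=\Psi$, then
\begin{equation}\label{e:sumF}
\sum_{e\in E_k}\wt F_e=\wt G_{k+1}-\wt G_k .
\end{equation}
If moreover all $\wt F_e$ vanish and $\wt H_e$ is constant on each level, then
$\psi$ is single valued. Each sheet then has one horizontal planar end, where $u$
tends to a limit $\eta_k$, and on $\Sigma_k$
\begin{equation}\label{e:u}
u=\eta_k+\sum_{e\in E_{k-1}}\gamma_e\log|z-z_{e^+}|
-\sum_{e\in E_k}\gamma_e\log|z-z_{e^-}|
+O\Big(\sum_j\frac{\theta_j|\rho_j|^2}{|z-z_j|}\Big).
\end{equation}
The flux across the waists of a level is $4\pi(-2\ov{\wt G_0},1)$.
\end{proposition}
\begin{proof}
Let $R_j$ and $N_j$ be the integrals of $AB\,dz/2\pi\ii$ and $B^2dz/2\pi\ii$ over
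$\partial D_j$. By \eqref{e:pull}, $R_{j'}=-\ov{R_j}$, and the corresponding
integral for $A^2$ is $\ov{N_{j'}}$. By \eqref{e:local},
$R_j=\rho_j(1+O(\theta_j))$ and $N_j=O(\theta_j|\rho_j|)$. Taking principal parts
at the holes, we write
\begin{gather*}
A^2=1+\sum_j\Big(\frac{\ov{N_{j'}}}{z-z_j}+U_j'\Big),\qquad
B^2=\sum_j\Big(\frac{N_j}{z-z_j}+V_j'\Big),\\
AB=\sum_j\Big(\frac{R_j}{z-z_j}+W_j'\Big).
\end{gather*}
Cauchy's estimates on $|z-z_j|=|\rho_j|/2$ show that $U_j$, $V_j$ and
$W_j/\theta_j$ are $O(|\rho_j|^2/|z-z_j|)$ outside $D_j$, with derivatives
$O(|\rho_j|^2/|z-z_j|^2)$. On $\Sigma_k$ define
\begin{gather*}
X_k=z+\sum_j\big(2\ov{N_{j'}}\log|z-z_j|+U_j-\ov{V_j}\big),\\
u_k=\Re\sum_j\big(R_j\log|z-z_j|+W_j\big).
\end{gather*}
Let $\langle\cdot\rangle_j$ be the mean over $\partial D_j$. Admissibility gives
$\langle X_k\rangle_j=z_j+O(\theta_j^{-1/4})$. For $e\in E_k$, the two equations
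\begin{equation}\label{e:aux}
R_{e^+}=\gamma_e,\qquad\langle X_k\rangle_{e^-}=\langle X_{k+1}\rangle_{e^+}
\end{equation}
can be written
$$\alpha_e=\frac{2(\rho_{e^+}-R_{e^+})}{\gamma_e},\qquad
\beta_e=\theta_e^{1/2}\big(\langle X_k-z\rangle_{e^-}
-\langle X_{k+1}-z\rangle_{e^+}\big).$$
The right sides are $O(\theta_e^{1/4})$, and they define $\Psi$. Next put
$$\wt F_e=\frac{N_{e^-}+N_{e^+}}2,\quad
\wt G_k=\frac12\sum_{e\in E_{k-1}}N_{e^+},\quad
\wt H_e=\langle u_k\rangle_{e^-}-\langle u_{k+1}\rangle_{e^+}.$$
Since $B^2=O(z^{-2})$ at infinity, the $N_j$ of a sheet add up to zero. This is
\eqref{e:sumF}.

Assume $\upsilon=\Psi$, so that $R_{e^\pm}=\pm\gamma_e$. Let
$\omega=\sum R_i/(z-z_i)$. On the circle $|z-z_j|=1/(2\theta_j)$ we have
$\omega=O(\theta_j)$, $AB=\omega+O(\theta_j^2)$ and $A=1+O(\theta_j)$. Hence
$B^2=\omega^2+O(\theta_j^3)$ there, and
$$N_j=2R_j\sum_{i\neq j}\frac{R_i}{z_j-z_i}+O(\theta_j^2).$$
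Also
$$\langle u_k\rangle_j=R_j\log|R_j|+\sum_{i\neq j}R_i\log|z_j-z_i|+O(\theta_j).$$
By \eqref{e:shift}, replacing the centers by the points $p_e$ changes these
expressions by $O(\theta_j^{3/2})$ and $O(\theta_j^{1/2})$ respectively. This
proves the three estimates when $\upsilon=\Psi$. To have them for all $\upsilon$,
replace $\wt F_e-F_e$, $\wt G_k-G_k$ and $\wt H_e-H_e$ by their nearest points in
the disks or intervals allowed by these estimates. This changes nothing when
$\upsilon=\Psi$.

If all $\wt F_e$ vanish, then $dX_k=dX$, and by \eqref{e:aux} the $X_k$ agree on
the waists. Likewise $du_k=du$, and the functions $u_k+\eta_k$ agree on the
waists if $\eta_{k+1}-\eta_k$ is the common value of $\wt H_e$ on $E_k$. At
infinity, $X_k=z+O(1/z)$ and $u_k=O(1/z)$, which is a planar end. Finally the
flux across the waist $e$ is $4\pi(-\ov{N_{e^+}},\gamma_e)$.
\end{proof}

\subsection{Embeddedness}
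Suppose that all the equations of proposition \ref{p:periods} hold. Let $v_e$ be
the mean of $u$ on the waist $e$. Let $\mathcal N_e(r)$ be the union of the two
annuli $|\rho_j|\leq|z-z_j|\leq r|\rho_j|$, $j=e^\pm$. By \eqref{e:local}, on
$\mathcal N_e(20)$ the map $\psi/\gamma_e$ is, up to translation,
$O(\theta_e)$-close in $C^2$ to the catenoid
$(\zeta+1/\ov\zeta,\,2\log|\zeta|)$, where $\zeta=(z-z_{e^+})/\gamma_e$. In
particular $|u-v_e|<1$ on the waist, and $|u-v_e|<4$ on $\mathcal N_e(20)$.

\begin{proposition}\label{p:embedded}
Assume that there are numbers $h_k$ such that, for each $k$,
\begin{enumerate}
\item $v_f\geq v_e+10$ for $e\in E_k$ and $f\in E_{k+1}$,
\item $v_e+1<h_k<v_f-1$ for $e\in E_{k-1}$ and $f\in E_{k+1}$,
\item the waists of level $k$ are the cores of disjoint compact annuli in
$\Sigma_k\cup\Sigma_{k+1}$, with $u<h_k$ on their boundaries in $\Sigma_k$ and
$u>h_k$ on their boundaries in $\Sigma_{k+1}$.
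\end{enumerate}
Then $\psi$ is a proper embedding, of type $(n_k)_{k\in\Z}$.
\end{proposition}
\begin{proof}
The function $u$ is harmonic, also at the ends. By the maximum principle,
\begin{equation}\label{e:range}
\min_{E_{k-1}}v_e-1\leq u\leq\max_{E_k}v_e+1\qquad\text{on }\Sigma_k .
\end{equation}
For the same reason, outside the annuli of (3) we have $u<h_k$ on $\Sigma_k$ and
$u>h_k$ on $\Sigma_{k+1}$, and $\eta_k<h_k<\eta_{k+1}$. So the set $u=h_k$ lies
in these annuli. In each of them it separates the two boundary curves and
encloses no region, so it is one smooth Jordan curve. Attach to $\Sigma_{k+1}$
the other halves of the annuli of levels $k$ and $k+1$. The set $h_k<u<h_{k+1}$
is this planar surface minus disjoint collars of its boundary curves. This gives
the type.

By (1) and \eqref{e:range}, $\psi$ is proper and non-consecutive sheets have
disjoint images. Let $\Sigma_k'$ be $\Sigma_k$ minus the interiors of the
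$\mathcal N_e(10)$. By \eqref{e:local} and the maximum principle,
$|dX-dz|\leq|dz|/50$ on $\Sigma_k'$. Two points of $\Sigma_k'$ are joined in it
by a path of length at most $\pi/2$ times their distance. So $X$ is injective on
$\Sigma_k'$, and $\psi(\Sigma_k')$ is a graph over the complement $\Omega_k$ of
finitely many disjoint Jordan domains. The remaining half catenoids project into
these domains. Hence each sheet is embedded.

On the boundary of $\Omega_k\cap\Omega_{k+1}$, the graph of index $k+1$ is above
that of index $k$. Near necks of level $k$ this follows from the comparison with
the catenoid, and near necks of level $k\pm1$ from (1) and \eqref{e:range}. The
same order holds at infinity. By the maximum principle for the minimal surface
equation, the two graphs are disjoint. Over the Jordan domains of level $k\pm1$,
the two sheets are separated by their heights. Over those of level $k$, both lie
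in $\mathcal N_e(20)$, where $\psi$ is an embedding.
\end{proof}

\subsection{Solving infinitely many equations}\label{s:degree}
\begin{lemma}\label{l:degree}
Let $\Omega_m\subset\R^{d_m}$ be countably many bounded open sets. Let
$f_m:\ov\Omega_m\to\R^{d_m}$ and $r_m:\prod_l\ov\Omega_l\to\R^{d_m}$ be
continuous. Assume that $f_m(x_m)+s\,r_m(x)\neq0$ whenever
$x_m\in\partial\Omega_m$ and $0\leq s\leq1$, and that
$\deg(f_m,\Omega_m,0)\neq0$. Then the equations $f_m(x_m)+r_m(x)=0$ have a common
solution.
\end{lemma}
\begin{proof}
Take finitely many indices and freeze the other variables. The corresponding
finite system has degree $\prod\deg f_m\neq0$, so it has a solution. Thus the
closed sets $\{f_m+r_m=0\}$ have the finite intersection property in a compact
space.
\end{proof}

Each time we use this lemma, we include among the $\Omega_m$ the disks of the
parameters $\upsilon$, with the equation $\upsilon-\Psi=0$. These factors satisfy
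the hypotheses, and we do not mention them again.

\subsection{The degree of a word}
Fix a word. From now on constants may depend on it. We consider positions $q$
with $q_o=0$ and $q_{o'}=1$. For $\mu\in[0,1]^2$ with $\max(\mu_1,\mu_2)=1$, put
$$F_e^\mu=\sum_{f\sim e}\frac{\lambda_{ef}}{q_e-q_f},\qquad
\lambda_{ef}=\mu_1J_{ef}\gamma_e\gamma_f+\ii\mu_2 .$$
As $\mu$ goes from $(1,0)$ to $(0,1)$, the forces are deformed to a system with
equal coefficients, whose solutions can be found on the real line. This way of
studying critical points of products of powers of linear forms is classical, see
\cite{V}. For complex numbers $\xi_e$ with $\xi_o=\xi_{o'}=0$ we have
\begin{equation}\label{e:moment}
\sum_{e\text{ inner}}\xi_eF_e^\mu
=\sum_{\{e,f\},\ e\sim f}\lambda_{ef}\frac{\xi_e-\xi_f}{q_e-q_f}.
\end{equation}

\begin{lemma}\label{l:escape}
There is no sequence $(q,\gamma,\mu)$ along which $\gamma\to c$,
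$R=\max|q_e|\to\infty$, and $RF_e^\mu\to0$ for all inner $e$. In particular, a
word has at most finitely many balanced positions $q$.
\end{lemma}
\begin{proof}
Pass to a subsequence along which the $q_e/R$ converge, and group the necks into
classes $S$ according to the limit. One class contains $o$ and $o'$, and there is
at least one other. Apply \eqref{e:moment} with $\xi_e=R\lim(q_e/R)$. We find
that the sum of the $\lambda_{ef}$ over adjacent pairs in different classes tends
to $0$. The imaginary part gives $\mu_2\to0$, so eventually $\mu_1=1$. By
\eqref{e:Lambda} the real part then tends to
$$1-\frac12\sum_S\sum_k(x_k^S-x_{k+1}^S)^2 .$$
The class of $o$ and $o'$ contributes at least $2$ to the double sum, through
$k=-1$ and $k=h+1$. Any other class contributes a positive amount. So the limit
is negative, a contradiction.

The balanced positions therefore form a bounded constructible subset of a complex
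affine space. Such a set is finite.
\end{proof}

Let $\Pi$ be the orthogonal projection on the vectors whose sum on each level is
zero, and let $V_e=-\sum_{f\sim e}J_{ef}\gamma_f\log|q_e-q_f|$. Fix a small
$\delta>0$. For large $L$, let $\Omega$ be the set of $(q,\gamma)$ such that
$$|q_e|<L,\qquad|q_e-q_f|>\exp(-\sqrt L)\ \text{ for }e\sim f,\qquad
|\gamma-c|<\delta .$$
The next lemma is where the variation of the neck sizes is used.

\begin{lemma}\label{l:collision}
Assume that the word is not exceptional, and let $C>0$. For large $L$ there are
no $\mu$ and $(q,\gamma)\in\partial\Omega$ such that
$$|F_e^\mu|\leq C\exp(-L/3)\ \text{ for all inner }e,\qquad
\Big|\gamma-c+\frac{\mu_1}{2L}\Pi V\Big|\leq\frac CL .$$
Moreover $\big((F_e)_{e\text{ inner}},\ \gamma-c+\Pi V/2L\big)$ has positive
degree on $\Omega$.
\end{lemma}
\begin{proof}
Suppose there are such points for a sequence $L\to\infty$. On $\ov\Omega$ we have
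$V=O(\sqrt L)$, so $\gamma-c=O(L^{-1/2})$. By lemma \ref{l:escape}, $q$ is
bounded. Along a subsequence the limits
$$d_{ef}=\lim\frac{-\log|q_e-q_f|}{\sqrt L}\in[0,1]\qquad(e\sim f)$$
exist. Since $(q,\gamma)\in\partial\Omega$, one of them equals $1$.

For $0<d<1$, call \emph{cluster of depth $d$} a component, with at least two
necks, of the graph whose edges are the pairs with $d_{ef}>d$. Any two clusters
are nested or disjoint, and none contains both $o$ and $o'$. Let $s_S>0$ be the
measure of the set of depths at which $S$ is a cluster. By the triangle
inequality, $d_{ef}=\sum_{S\ni e,f}s_S$. Hence
$$V=\sqrt L\,(\sigma+o(1)),\qquad\text{where }\sigma=\sum_Ss_S\sigma^S.$$

In a cluster $S$ choose a neck $*$, equal to $o$ or $o'$ if $S$ contains one of
them. Apply \eqref{e:moment} with $\xi_e=q_e-q_*$ on $S$ and $\xi_e=0$ elsewhere.
The diameter of $S$, divided by its distance to the adjacent necks outside $S$,
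is $O(\exp(-\varepsilon\sqrt L))$ for some $\varepsilon>0$. So the sum of the
$\lambda_{ef}$ inside $S$ satisfies the same bound. As before $\mu_1=1$
eventually, and $\Lambda_S(\gamma)=O(\exp(-\varepsilon\sqrt L))$. In the limit,
$S$ is resonant.

Now $\gamma-c=-(\Pi\sigma+o(1))/(2\sqrt L)$, so by Taylor's formula
$$O(\exp(-\varepsilon\sqrt L))=\sum_Ss_S\Lambda_S(\gamma)
=\langle\sigma,\gamma-c\rangle+O(1/L)=-\frac{|\Pi\sigma|^2+o(1)}{2\sqrt L}.$$
Thus $\Pi\sigma=0$ and the word is exceptional, a contradiction.

We may therefore compute the degree at $\mu=(0,1)$. There the map is the product
of $\gamma-c$ and of the holomorphic map
$q\mapsto(\ii\sum_{f\sim e}(q_e-q_f)^{-1})_e$. The degree of a holomorphic map is
positive as soon as it has a zero. To get one, place the inner necks on $(0,1)$
in a fixed order and maximize $\prod_{e\sim f}|q_e-q_f|$. If the order is by
increasing level, consecutive necks are adjacent. The product then vanishes on
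the boundary of the simplex, so the maximum is a critical point. It does not
depend on $L$, so it lies in the domain for large $L$.
\end{proof}

\subsection{End of the proof}
Put $L=\log(1/t)$. To a non-exceptional word we attach the domain $\Omega$ and
the map of lemma \ref{l:collision}. Each other word has a balanced position,
which is isolated by lemma \ref{l:escape}. In that case let $\Omega$ be the
product of a small ball around it with $\{|\gamma-c|<\delta\}$, and take the map
$(F(q,c),\gamma-c)$. Its degree is positive. We choose $\delta$ so small that
$|F(q,\gamma)-F(q,c)|<|F(q,c)|/2$ on the boundary of the ball.

To each occurrence of a word in the sequence we assign variables
$(q,\gamma)\in\ov\Omega$, absent for the empty word, and a variable $\zeta\in\C$
with $|\zeta-\sum_{k=1}^{h+1}1/n_k|\leq1/2$. We place its necks at
$$p_e=p_o+\zeta q_e/t .$$
The last neck of an occurrence is the first neck of the next one. So this defines
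a configuration, once one neck is put at the origin. For all adjacent necks,
\begin{equation}\label{e:dist}
\log|p_e-p_f|=L+O(\sqrt L).
\end{equation}
Hence the configuration is admissible for small $t$.

We use proposition \ref{p:periods}, and the identity
$\sum_{f\sim e}J_{ef}\gamma_f=-2\gamma_e$. For the inner necks of each
occurrence,
$$\frac\zeta t\wt F_e=F_e(q,\gamma)+O(t^{1/3}),\qquad
\frac1{2L}\Pi\wt H=\gamma-c+\frac1{2L}\Pi V+O(1/L).$$
Summing over pairs as in \eqref{e:moment}, and applying \eqref{e:Lambda} to the
set of all necks of the occurrence, we also get
$$\sum_{e\text{ inner}}(p_e-p_o)\wt F_e-(p_{o'}-p_o)(\wt G_{h+1}-t)
=\zeta-\sum_{e\neq o}\gamma_e^2+O(t^{1/3}).$$
Here $\sum_{e\neq o}\gamma_e^2=\sum_{k=1}^{h+1}1/n_k+O(\delta)$. There are
finitely many distinct words, so all estimates are uniform. For small $t$, lemmas
\ref{l:degree} and \ref{l:collision} give parameters for which $\upsilon=\Psi$
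and the three left sides vanish for every occurrence. By \eqref{e:sumF},
$\wt G_k=t$ for all $k$. By \eqref{e:sumF} again, $\wt F_e=0$ also on the levels
with one neck. So the period problem is solved, and the flux is as stated.

At the solution $\gamma-c=O(L^{-1/2})$. By \eqref{e:u} and \eqref{e:dist}, for
$e\in E_k$,
$$v_e=\eta_k+L/n_k+O(\sqrt L)=\eta_{k+1}-L/n_k+O(\sqrt L).$$
Take $h_k=(\eta_k+\eta_{k+1})/2$. On the circles $|z-z_{e^\pm}|=t^{-1/2}$ we have
$u=h_k\pm L/(2n_k)+O(\sqrt L)$. So proposition \ref{p:embedded} applies, and
theorem \ref{th4} is proved.\qed

\begin{remark}\label{r:nondeg}
The same tools give the existence statement of \cite[Theorem 2.4]{MT} without the
condition on centers of mass. Let $(n_k)$ be bounded, and consider a balanced
configuration whose distances between adjacent necks are bounded above and below.
Let $\mathbf U$ be the coordinates of \cite[section 2]{MT}, with value
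$\mathbf U^0$ at this configuration. Let $\mathbf F$ list the $G_k$ and all but
one of the forces of each level. Non-degeneracy means that
$D=d\mathbf F(\mathbf U^0)$ is invertible on $\ell^\infty$. Each row of $D$ has
finitely many entries, so by compactness $D^{-1}$ is continuous on bounded sets
for the product topology. Let $\|\mathbf U-\mathbf U^0\|_\infty\leq\delta$ and
$\|\gamma-c\|_\infty\leq\delta^2$, and dilate the configuration by $1/t$. Then
\begin{gather*}
D^{-1}\big(\wt{\mathbf F}/t-\mathbf F(\mathbf U^0)\big)
=\mathbf U-\mathbf U^0+O(\delta^2+t^{1/2}),\\
\Pi\wt H/2L=\gamma-c+O(1/L).
\end{gather*}
Lemma \ref{l:degree} applies, and one concludes as above.
\end{remark}

\section{Proof of theorem \ref{th3}}

Put $m_k=n_k-1$, $L=\log(1/t)$ and $\delta_k=t^{|k|+1}$. Constants may now depend
on the sequence, but not on $k$ or $t$. We write $O_k(x)$ for a quantity bounded
by $(CL)^{C(|k|+1)}x$. This notation absorbs fixed powers of $m_k$, $m_{k\pm1}$
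and $(|k|+1)L$. Note that $O_k(\delta_k)\to0$ uniformly in $k$ as $t\to0$.

We give the formulas for $k\geq0$. Those for negative levels are obtained by
reversing the order of the levels and the vertical direction.

\subsection{Notations and parameters}
Level $k$ consists of one \emph{axial} neck and a \emph{ring} of $m_k$ necks. The
ring has total size $y_k$ and radius $r_k=\exp\lambda_k$. Put $g_k=y_k/m_k$. The
axial neck has size $\Gamma_k=1-y_k$ and real position $s_k$, where
$$s_0=0,\qquad s_k-s_{k-1}=\zeta_k\Gamma_{k-1}\Gamma_k/t,\qquad
1/2\leq\zeta_k\leq2\qquad(k\in\Z).$$
The necks of the ring are indexed by $j\in\Z/m_k\Z$. With
$\vartheta_j=2\pi j/m_k$, their positions and sizes are
$$p_j=r_k\exp(\ii\vartheta_j+\xi_j),\qquad\gamma_j=g_k(1+\kappa_j).$$
We require $\sum\xi_j=\sum\kappa_j=0$, $\xi_{-j}=\ov{\xi_j}$ and
$\kappa_{-j}=\kappa_j\in\R$. There are two more real parameters $\tau_k$ and
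$\nu_k$. We require $|\nu_k|\leq1/10$, and $\|Z_k\|_\infty\leq\delta_k$, where
$Z_k=(\xi,\kappa,\tau_k)$.

The numbers $y_k$ and $\lambda_k$ are functions of these parameters. Put
$$\hat y_k=y_k+(1+\tau_k)g_k,\qquad d_k=\Gamma_{k-1}+\Gamma_{k+1}+\nu_k .$$
Starting from a fixed $y_0>0$, define
\begin{gather}
y_{\pm1}=\hat y_0/2,\qquad y_{k+1}=\hat y_k\quad(k\geq1),\notag\\
\hat y_0\lambda_0=d_0L,\qquad
\hat y_k\lambda_k=y_{k-1}\lambda_{k-1}+d_kL\quad(k\geq1).\label{e:lambda}
\end{gather}
Since $\sum1/m_k<\infty$, we can fix $y_0$ so that
$y_0/2\leq y_k\leq\hat y_k\leq1/20$ for all $k$. Then $1.8\leq d_k\leq2.1$.

\begin{lemma}\label{l:radii}
We have $r_0\geq t^{-6}$, $r_k\geq t^{-6}r_{k-1}$ for $k\geq1$, and
$\lambda_k\leq C(k+1)L$.
\end{lemma}
\begin{proof}
The first bound is clear. By induction $\hat y_k\lambda_k\leq2.1(k+1)L$, which
gives the last one. Next,
$$\hat y_k(\lambda_k-\lambda_{k-1})=d_kL-(\hat y_k-y_{k-1})\lambda_{k-1}.$$
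Recall that $m_k\geq3(k+1)$. This gives $\hat y_1<y_0$, and
$\hat y_k-y_{k-1}\leq0.7\,\hat y_{k-1}/k$ for $k\geq2$. So the right side is at
least $(1.8-1.47)L$, and $\lambda_k-\lambda_{k-1}\geq6L$.
\end{proof}

It follows that $\theta_e=O(t)$ for axial necks, and that $\theta_e=O_k(1/r_k)$
on ring $k$, with $1/r_k\leq\delta_k^6$. Adjacent necks near level $k$ have
$\log|p_e-p_f|=O_k(1)$. Hence the configuration is admissible for small $t$.

The configuration is invariant under complex conjugation. We take $\upsilon$
invariant too, so that conjugate necks have conjugate parameters. By uniqueness
in \eqref{e:linear}, $\Psi$ and $\wt F$ have the same symmetry, $\wt G_k$ is
real, and $\wt H_{-j}=\wt H_j$.

\subsection{The equations we have to solve}
Fix $k\geq0$, and drop it from the notation when possible. The necks adjacent to
ring $k$, and not on it, lie either far inside or far outside the ring. The
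outside ones have total size $\hat y$. Put
$\Theta=\sum\gamma_f\log|p_f|$, summed over the outside ones. For the inside
ones, $\sum J_{jf}\gamma_f=\hat y-2y=-g(m-1-\tau)$. So near $|z|=r$ all these
necks create the potential
\begin{equation}\label{e:pot}
\sum_fJ_{jf}\gamma_f\log|z-p_f|=-g(m-1-\tau)\log|z|-\Theta+\Re\chi(z),
\end{equation}
where $\chi(z)=\sum_{l\neq0}\chi_l(z/r)^l$ comes from expanding $\log(1-p_f/z)$
and $\log(1-z/p_f)$. The $\chi_l$ are real. We claim that
\begin{equation}\label{e:chi}
|\chi_l|\leq Ct^{|l|}\delta_k .
\end{equation}
Indeed, the axial necks have $|p_f|/r\leq t\delta_k$. Ring $i=k\pm1$ contributes
at most $Ct^{6|l|}2^{|l|}\delta_i$ if $m_i$ does not divide $l$, because the
corresponding power sum of roots of unity vanishes, and $\delta_i\leq\delta_k/t$.
If $m_i$ divides $l$, it contributes at most $Ct^{6|l|}2^{|l|}$, and
$|l|\geq k+1$. This proves the claim.

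Let $\mathcal R_k=(\mathsf f,\mathsf h)$, where
$\mathsf f_j=p_j\wt F_j/(g\gamma_j)$, and $\mathsf h_j$ is $\wt H_j/g$ minus its
mean over the ring. The following lemma is proved in the appendix.

\begin{lemma}\label{l:ring}
There is a linear isomorphism $\mathcal L_k$, continuous in the parameters, such
that $\mathcal L_k^{-1}\mathcal R_k=Z_k+O(t\delta_k)+O_k(\delta_k^2)$.
\end{lemma}

It remains to compare the ring with the axial neck. The distances from one vertex
of a regular $m$-gon of radius $r$ to the others have product $mr^{m-1}$. So by
\eqref{e:pot},
$$H_j=(\hat y_k-2y_k)\lambda_k+\Theta+O(1).$$
For the axial neck,
$$H_{\rm ax}=(\Gamma_{k-1}+\Gamma_{k+1})L-2y_k\lambda_k+y_{k-1}\lambda_{k-1}
+\Theta+O(1),$$
where the term $y_{k-1}\lambda_{k-1}$ is omitted if $k=0$. With \eqref{e:lambda}
and proposition \ref{p:periods} we obtain
$$\frac1L\Big(\frac1m\sum_j\wt H_j-\wt H_{\rm ax}\Big)=\nu_k+O(1/L).$$
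Finally, the rings contribute $O(t^6)$ to $G_k$, so for all $k\in\Z$
$$\wt G_k/t-1=1/\zeta_k-1+O(t^{1/2}).$$
Apply lemma \ref{l:degree} in the variables $Z_k$, $\nu_k$ and $\zeta_k$. For
small $t$ it gives parameters for which $\upsilon=\Psi$, $\mathcal R_k=0$, and
the last two left sides vanish, for all $k$. By \eqref{e:sumF}, $\wt F_e$
vanishes at the axial necks too. So the period problem is solved, and
$\nu_k=O(1/L)$.

\subsection{Embeddedness}
We check the hypotheses of proposition \ref{p:embedded}. Consider the sheet
$\Sigma_{k+1}$, $k\geq0$. Let $b$ and $a$ be the centers of its axial holes, of
levels $k$ and $k+1$. By the proof of \eqref{e:chi}, for $|z|\leq2r_k$ ring $k+1$
contributes a constant plus $O_k(\delta_k)$ to \eqref{e:u}. Note that
$O_k(\delta_k)=o(g_k)$ uniformly in $k$. So there is a number $T_k$ such that,
for $|z-b|\leq r_k^{1/2}$,
\begin{equation}\label{e:inner}
u=T_k+\Gamma_k\log|z-b|-\Gamma_{k+1}\log|z-a|
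+O\Big(\frac t{|z-a|}+\frac t{|z-b|}\Big)+o(g_k).
\end{equation}
Formula \eqref{e:u} also shows that the waists of ring $k$ have
$v_j=h_k+o(g_k)$, where we define
$$h_k=T_k+(y_{k+1}-\hat y_k)\lambda_k+g_k\log y_k .$$
By \eqref{e:inner}, $v_e$ equals $T_k-\Gamma_{k+1}L+O(1)$ at the axial neck of
level $k$, and $T_k+\Gamma_kL+O(1)$ at that of level $k+1$. Moreover
$h_k=T_k+g_k\log y_k$ for $k\geq1$, while $h_0=T_0-\Gamma_1L+O(1)$. Hypotheses
(1) and (2) follow.

For hypothesis (3), take $\mathcal N_e(10)$ at the necks of the rings. At the
axial neck of level $0$ take $\mathcal N_e(t^{-1/2})$. At the axial neck of level
$k\geq1$, take the lower boundary of $\mathcal N_e(10)$ as the boundary in
$\Sigma_k$. We need a boundary in $\Sigma_{k+1}$.

We have $\Gamma_k-\Gamma_{k+1}=(1+\tau_k)g_k$. So \eqref{e:inner} gives $u>T_k$
on the circle $|z-b|=r_k^{1/2}$. Join the hole at $a$ to this circle by the
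segment which points away from $b$. At distance $s\geq0.9$ from $a$ on this
segment,
$$u-T_k=\Gamma_k\log\Big(1+\frac{|a-b|}s\Big)+O(t/s)+(1+\tau_k)g_k\log s+o(g_k)
\geq-g_k ,$$
because the first term dominates the second. Since $\log y_k<-1$, we have $u>h_k$
on the union of the circle, the segment and the boundary of the hole at $a$. This
union bounds a simply connected domain of $\C$ which contains the hole at $b$ and
no other. A Jordan curve in that domain, close to its boundary, does the job.

So the surface is properly embedded and of type $(n_k)_{k\in\Z}$. Its Gauss
curvature on the waists of ring $k$ is comparable to $-1/g_k^2$, which is
unbounded. This proves theorem \ref{th3}.\qed

\appendix
\section{Proof of lemma \ref{l:ring}}

Write $w_j=\ii\vartheta_j+\xi_j$. By \eqref{e:pot},
\begin{align*}
\frac{p_jF_j}{g\gamma_j}&=\tau-\kappa_j
+\sum_{i\neq j}(1+\kappa_i)\coth\frac{w_j-w_i}2+\frac{p_j\chi'(p_j)}g,\\
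H_j&=-2\gamma_j\log\gamma_j-2\sum_{i\neq j}\gamma_i
\Big(\lambda+\Re\frac{\xi_i+\xi_j}2+\log\Big|2\sinh\frac{w_j-w_i}2\Big|\Big)\\
&\qquad+g(m-1-\tau)(\lambda+\Re\xi_j)+\Theta-\Re\chi(p_j).
\end{align*}
We expand at $Z=0$, treating $g$, $\lambda$, $\Theta$ and $\chi$ as given. The
errors of proposition \ref{p:periods} contribute $O_k(r^{-1/2})$ to
$\mathcal R$. Hence
\begin{equation}\label{e:expand}
\mathcal R=\mathcal LZ+\sum_{l\neq0}\chi_lY_l+O_k(\delta_k^2),\qquad
Y_l=\frac1g\big(l\exp(\ii l\vartheta_j),\,-\cos l\vartheta_j\big)_j .
\end{equation}
The mean is removed from the second component of $Y_l$. The linear part is
$$\mathcal LZ=\big(\tau-\kappa+\mathcal C\kappa+\mathcal P\xi,\ \
2(\lambda-\log g-1-\mathcal S)\kappa+\Re(\xi+\mathcal C\xi)\big),$$
where, with $\phi=(\vartheta_j-\vartheta_i)/2$ and sums over $i\neq j$,
$$(\mathcal Cx)_j=-\ii\sum x_i\cot\phi,\quad
(\mathcal Px)_j=\sum\frac{x_j-x_i}{2\sin^2\phi},\quad
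(\mathcal Sx)_j=\sum x_i\log|2\sin\phi| .$$

Let $1\leq l\leq m-1$, and put $D=m-2l$ and $P=l(m-l)$. By classical
trigonometric sums, $\mathcal C$ and $\mathcal P$ multiply
$(\exp(\ii l\vartheta_j))_j$ by $-D$ and $P$. For $\mathcal S$, expand
$\log|1-\varrho\exp(\ii\vartheta)|$ in powers of $\varrho$ and let $\varrho\to1$.
The multiplier is
$$S_l=\log m-\frac{m^2}{2P}
+\frac12\sum_{n\geq1}\Big(\frac2n-\frac1{n+l/m}-\frac1{n+1-l/m}\Big).$$
This is Gauss's digamma formula, and the last term lies in $[0,1]$.

Write $x_j=\sum_l\hat x_l\exp(\ii l\vartheta_j)$. By symmetry all our Fourier
coefficients are real, and $\hat\kappa_l=\hat\kappa_{m-l}$. For any
$(\mathsf f,\mathsf h)$ in the target space, the equation
$\mathcal LZ=(\mathsf f,\mathsf h)$ becomes $\tau=\hat{\mathsf f}_0$ and
\begin{gather}
P\hat\xi_l=\hat{\mathsf f}_l+(1+D)\hat\kappa_l,\label{e:xi}\\
\Delta_l\hat\kappa_l=\hat{\mathsf h}_l
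-\frac{(1-D)\hat{\mathsf f}_l+(1+D)\hat{\mathsf f}_{m-l}}{2P},\label{e:kappa}
\end{gather}
where $\Delta_l=2(\lambda-\log g-1-S_l)+(1-D^2)/P$. Since $D^2=m^2-4P$, the terms
$m^2/P$ cancel, and
$$\Delta_l=2\lambda-2\log y+O(1)\geq1 .$$
So $\mathcal L$ is invertible. Its inverse has bounded coefficients in Fourier
variables, hence $\|\mathcal L^{-1}\|\leq Cm$ for the sup norms.

This bound is enough for the last term of \eqref{e:expand}. For the sum over $l$
we need one which does not depend on $m$. We claim that
$\|\mathcal L^{-1}Y_l\|\leq C|l|^3$. For $|l|\geq m/2$ this follows from
$\|Y_l\|\leq Cm|l|$. For $1\leq l<m/2$, only the modes $l$ and $m-l$ occur in
$Y_{\pm l}$, and the right side of \eqref{e:kappa} equals
$$-\frac1{2g}\Big(1+\frac{\pm1-D}{m-l}\Big)=-\frac{l\pm1}{2g(m-l)} .$$
Since $g(m-l)\geq y_0/4$, we get $\hat\kappa_l=O(l)$. Then \eqref{e:xi} shows
that $\hat\xi_l$ and $\hat\xi_{m-l}$ are $O(l)$ too, which proves the claim. By
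\eqref{e:chi},
$$\sum_{l\neq0}|\chi_l|\,\|\mathcal L^{-1}Y_l\|
\leq C\delta_k\sum_{l\neq0}|l|^3t^{|l|}=O(t\delta_k).$$
The lemma follows from \eqref{e:expand}.\qed

\end{document}
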